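\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}

\begin{document}

\title{Cauchy matrix approach to shortest regular soliton transitions in extended semi-discrete KP-type systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sources of the two extended D$\Delta^2$pKP systems of Tian and Silem are shown to turn one resonant soliton into another without producing a singularity. For the second-type system with $N$ sources, we find the exact number of lattice steps that a regular Cauchy matrix solution needs to do so. For two totally positive solitons of Wronskian order $cN$, whose spectra alternate in $\beta$ long blocks each, this number is $2c-\lceil c/\beta\rceil$, whereas singular solutions need only $c$ steps. A necessary and sufficient inequality covers all orders and all $N$. The lower bound allows matrices of any size, Jordan blocks and complex eigenvalues, and the optimal solutions are constructed.

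\vskip 5pt
\noindent\textbf{Key Words:} Self-consistent sources, Semi-discrete KP-type system, Cauchy matrix approach, Total positivity, Regular solutions.
\end{abstract}

\section{Introduction}\label{sec-1}
Since the work of Mel'nikov \cite{Mel} it has been known that self-consistent sources can create and annihilate solitons. For the discrete KP equation, sources were introduced by Hu and Wang \cite{HW} and explained through binary Darboux transformations by Doliwa and Lin \cite{DL}. Chvartatskyi, Dimakis and M\"uller-Hoissen \cite{CDM} obtained sources for many equations from an arbitrary matrix function, whose increment has rank equal to the number of sources. Tian and Silem \cite{TS} used the Cauchy matrix approach \cite{NAH,ZZ} to derive two extended semi-discrete KP-type systems, with diagonal, Jordan-block and mixed solutions. Without sources, Kodama and Williams \cite{KW} proved that a line soliton of the continuous KP equation is regular for all times exactly when it comes from the totally nonnegative Grassmannian. Their combinatorial methods were recently carried over to the Toda lattice \cite{NHPR}. As far as we know, it has not been determined how fast a given number of sources can change one regular soliton into another.

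We study this question for the systems of \cite{TS}. Let $u=u(n,m,x)$, let $\wt u=E_nu$ and $\wh u=E_mu$ be its forward shifts in $n$ and $m$, and put $Q=p-q+\wh u-\wt u$ with real $p\neq q$. The first-type extended D$\Delta^2$pKP system is
\begin{subequations}\label{I}
\begin{align}
&\partial_x(\wh u-\wt u)=Q(u+\wh{\wt u}-\wh u-\wt u)+(E_m-E_n)\Phi\Psi,\label{Ia}\\
&\wt\Psi-\wh\Psi=Q\Psi,\qquad \wh\Phi-\wt\Phi=Q\wh{\wt\Phi},\label{Ib}
\end{align}
\end{subequations}
and the second-type system is
\begin{subequations}\label{II}
\begin{align}
&\partial_x(\wh u-\wt u)=Q(u+\wh{\wt u}-\wh u-\wt u)+(1-E_n)\Phi\wh\Psi,\label{IIa}\\
&\wt\Psi-\Psi_x=(p+u-\wt u)\Psi,\qquad \Phi+\wt\Phi_x=(p+u-\wt u)\wt\Phi.\label{IIb}
\end{align}
\end{subequations}
The row $\Phi$ and the column $\Psi$ have $N$ components, and $N$ is called the number of sources.

Our main result is Proposition \ref{main}. Take two totally positive solitons, given by Wronskians of orders $k^-$ and $k^+$, whose spectra alternate in $\beta$ sufficiently long blocks each. A regular Cauchy matrix solution of \eqref{II} leads from the first to the second in $d$ steps of $m$ if and only if
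\begin{equation}\label{crit}
dN\ \ge\ \max(k^-,k^+)+(\beta-1)\sum_{j=0}^d\mu_j,\qquad
\mu_j=\max\bigl(0,\min\{N,\ k^--jN,\ k^+-(d-j)N\}\bigr).
\end{equation}
If poles are allowed, $dN\ge\max(k^-,k^+)$ is enough. The sum in \eqref{crit} is therefore the exact cost of regularity.

In Section \ref{sec-2} we enlarge the solution class of \cite{TS}, determine its regular members of the second type, and study chains of totally nonnegative subspaces. Section \ref{sec-3} contains the main result and its special cases. Section \ref{sec-4} concludes.

\section{Cauchy Matrix Approach}\label{sec-2}
Let $\bL$ and $\bK$ be real square matrices of sizes $N_1$ and $N_2$. We assume that $\bK$ and $-\bL$ have disjoint spectra, which avoid $-p$ and $-q$. Let $\br_0$ and $\bs_0$ be real cyclic vectors of $\bK$ and $\bL^T$, and let $\bM_0$ solve the Sylvester equation $\bK\bM_0+\bM_0\bL=\br_0\bs_0^T$. With the plane wave factor
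\[
\rho(\kappa)=(p+\kappa)^n(q+\kappa)^me^{\kappa x},
\]
put $\br=\rho(\bK)\br_0$, $\bs^T=\bs_0^T\rho(-\bL)^{-1}$ and $\bM=\rho(\bK)\bM_0\rho(-\bL)^{-1}$. Then
\begin{equation}\label{M}
\bM_x=\br\bs^T,\qquad \wt\bM=\bM+\br\wt\bs^T,\qquad \wh\bM=\bM+\br\wh\bs^T.
\end{equation}
For a real $N_1\times(N_1+N_2)$ matrix $Y=(C,D)$ of full rank, define
\[
X=\binom{I}{\bM},\quad T=YX=C+D\bM,\quad \tau=\det T,\quad \Theta=T^{-1}D,\quad Z=\binom0I-X\Theta .
\]
Note that $YZ=0$. The scalar functions are $S^{(i,j)}=\bs^T\bL^j\Theta\bK^i\br$, and $u=S^{(0,0)}$.

\subsection{First-type and second-type extended systems}
The next proposition adapts the rank condition of \cite{CDM} to these systems. No commutativity is required.

\begin{prop}\label{construct}
Let $\Phi=\bs^TT^{-1}F$ and $\Psi=GZ\br$, where $F$ has $N$ columns and $G$ has $N$ rows. Away from the zeros of $\tau$ the following hold.

(i) If $Y,\Gamma,F,G$ depend only on $x$ and $Y_x=\Gamma Y+FG$, then $(u,\Phi,\Psi)$ solves \eqref{I}.

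(ii) If $Y,\Gamma,F,G$ depend only on $m$ and $Y=\Gamma\wh Y+F\wh G$, then $(u,\Phi,\Psi)$ solves \eqref{II}.
\end{prop}

\begin{proof}
From \eqref{M} and $T\Theta=D$ we get
\[
\Theta_x=-\Theta\br\bs^T\Theta+T^{-1}Y_xZ,\qquad
\wt\Theta=\Theta-\Theta\br\wt\bs^T\wt\Theta,\qquad
\wh\Theta=\Theta-\Theta\br\wh\bs^T\wh\Theta-T^{-1}Y\wh Z .
\]
Multiply on the left by $\bs^T$ and on the right by $\br$, $\wt\br$, $\wh\br$, respectively. This gives
\begin{align*}
u_x&=S^{(1,0)}+S^{(0,1)}-u^2+f,\\
p\wt u-\wt S^{(0,1)}&=pu+S^{(1,0)}-u\wt u,\qquad
q\wh u-\wh S^{(0,1)}=qu+S^{(1,0)}-u\wh u-g,
\end{align*}
with $(f,g)=(\Phi\Psi,0)$ in (i) and $(f,g)=(0,\Phi\wh\Psi)$ in (ii). The last two relations imply
\[
(E_m-E_n)S^{(0,1)}=Qu-p\wt u+q\wh u+g,\qquad
(E_m-E_n)S^{(1,0)}=Q\wh{\wt u}-p\wh u+q\wt u-\wt g .
\]
Applying $E_m-E_n$ to the first relation yields \eqref{Ia} and \eqref{IIa}.

Put $\psi^{(i)}=Z\bK^i\br$ and $\phi^{(j)}=\bs^T\bL^jT^{-1}$, and omit the index $0$. We have $\wt Z=Z-Z\br\wt\bs^T\wt\Theta$ and $T^{-1}=\wt T^{-1}+\Theta\br\wt\bs^T\wt T^{-1}$, so
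\[
\wt\psi=(p-\wt u)\psi+\psi^{(1)},\qquad \phi=(p+u)\wt\phi-\wt\phi^{(1)}.
\]
In (i) the same relations hold for the $m$-shift, with $q$ in place of $p$. In (ii) we have instead $\psi_x=\psi^{(1)}-u\psi$ and $\phi_x=\phi^{(1)}-u\phi$. Eliminating $\psi^{(1)}$ and $\phi^{(1)}$ gives \eqref{Ib} and \eqref{IIb}.
\end{proof}

We call these \emph{Cauchy matrix solutions}, and we call them \emph{regular} if $\tau$ has no zero on $\mathbb Z^2\times\R$. The solutions of \cite{TS} correspond to the following choices, where the arbitrary function $C_0$ commutes with $\bK$ and $\bL$.
\begin{itemize}
\item First type: $Y=(\exp(-2\int_0^xC_0),\,I)$.
\item Second type: $Y=(I+C_0(m),\,I)$.
\end{itemize}

\subsection{Regular solutions of the second type}
We first pass to Wronskians; for line solitons this is well known, see e.g.\ \cite{CLM}. Let $\mathcal F$ be the space of real-valued linear combinations of the functions $\partial_\kappa^j\rho(\kappa)$, $\kappa\in\mathbb C\setminus\{-p,-q\}$, and write $\partial=\partial_x$. The finite-dimensional $\partial$-invariant subspaces of $\mathcal F$ are the kernels of real polynomials in $\partial$. Let $\mathcal E$ be the one given by the characteristic polynomial of $A=\mathrm{Diag}(-\bL,\bK)$.

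Let $X_0$ be $X$ at the origin. Choose $\xi\ne0$ with $\bs_0^T\bL^j\xi=0$ for $0\le j\le N_1-2$. The vectors $(-\bL)^j\xi$, $0\le j<N_1$, form a basis, and the Sylvester equation gives $A^jX_0\xi=X_0(-\bL)^j\xi$ for these $j$.

The map $\eta\mapsto\eta\rho(A)X_0\xi$ identifies row vectors with $\mathcal E$. Indeed, its kernel is $A$-invariant, so it splits along the two blocks, and it annihilates $X_0$. The first block of the kernel is thus zero. The second annihilates $\bM_0$ and $\bK\bM_0$, hence the cyclic vector $\br_0$, and is zero too. So the rows of $Y$ span an $N_1$-dimensional space $U\subset\mathcal E$, and
\begin{equation}\label{wr}
\tau\det\rho(-\bL)=\mathrm{const}\cdot\Wr(U),
\end{equation}
where $\Wr(U)$ is the $x$-Wronskian of a basis of $U$. For subspaces put
\[
\dist(U,U')=\max(\dim U,\dim U')-\dim(U\cap U').
\]
This metric does not increase under linear maps or under intersection with a fixed subspace. The condition in Proposition \ref{construct}(ii) can be met exactly when the spaces $U_m$ satisfy $\dist(U_m,U_{m+1})\le N$. In that case $u=\partial\ln\Wr(U_m)+\operatorname{tr}\bL$, so regularity means that $u$ has no poles.

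Let $\ker h_U(\partial)$ be the largest invariant subspace of $U$, and call $U^\circ=h_U(\partial)U$ the \emph{core} of $U$. The core contains no nonzero invariant subspace. Up to a constant, $\Wr(U)$ is $\Wr(U^\circ)$ times the product of $\rho(\kappa)$ over the roots of $h_U$.

A subspace of $\R^I$, with $I$ ordered, is \emph{totally nonnegative} (TNN) if its nonzero maximal minors $\Delta_J$ have one sign. It is \emph{totally positive} (TP) if in addition none vanishes. For finite $I\subset\R\setminus\{-p,-q\}$ we identify $\R^I$ with the span of the $\rho(\kappa)$, $\kappa\in I$. For $V\subset\R^I$ the Binet--Cauchy formula reads
\begin{equation}\label{BC}
\Wr(V)=\sum_J\Delta_J\prod_{\kappa,\kappa'\in J,\ \kappa<\kappa'}(\kappa'-\kappa)\prod_{\kappa\in J}\rho(\kappa).
\end{equation}
Since $U_m$ changes with $m$, we need a regularity test that uses a single value of $m$. We state it for $m=0$. For other $m$ it is applied to $(q+\partial)^mU_m$.

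\begin{prop}\label{reg}
The function $\Wr(U)(n,0,x)$ has no zero on $\mathbb Z\times\R$ if and only if $U^\circ$ is a TNN subspace of some $\R^I$ and is the direct sum of its parts supported on $\kappa<-p$ and on $\kappa>-p$.
\end{prop}

\begin{proof}
If $U^\circ$ has this form, the nonzero terms of \eqref{BC} have the same sign at each point. For the converse, let $\mathcal R$ be the set of all $N_1$-dimensional $U\subset\mathcal E$ whose Wronskian has no such zero.

\emph{Step 1: $\mathcal R$ is closed.} Write $\tau_n(x)=\tau(n,0,x)$ and $\br_-=(p+\bK)^{-1}\br$. By \eqref{M},
\[
\partial(\wt\bs^T\Theta\br_-)=(1+\wt\bs^T\Theta\br)(1-\bs^T\Theta\br_-)-1=\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}-1 .
\]
Let $U$ be the limit of a sequence in $\mathcal R$, and fix $x_0$. For $U$, each $\tau_n$ is analytic and not identically zero. Let $o_n$ be its order at $x_0$. Integrate the identity over an interval around $x_0$ at whose ends this $\tau_n$ is nonzero. Along the sequence the integrals are bounded, and the quotient has constant sign in $x$. By Fatou's lemma the limiting quotient is integrable, so $o_{n+1}+o_{n-1}\ge2o_n$.

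Let $O_n\subset\{0,\dots,\dim\mathcal E-1\}$ be the set of the $N_1$ vanishing orders at $x_0$ of the functions $f(n,0,\cdot)$, $f\in U\setminus\{0\}$. Then $o_n=\sum_{j\in O_n}j-\binom{N_1}2$. So $o_n$ is bounded and convex on $\mathbb Z$, hence constant.

Since $\wt f=(\partial+p)f$, each nonzero $j\in O_n$ gives $j-1\in O_{n+1}$. Constancy of the sum forces $0\in O_n$, and forces the remaining element of $O_{n+1}$ to be $N_1-1$. Thus $N_1\notin O_n$ for every $n$. An element $j>N_1$ of $O_n$ would give $N_1\in O_{n+j-N_1}$. Hence $O_n=\{0,\dots,N_1-1\}$ and $o_n=0$.

\emph{Step 2: $e^{\chi(\partial)}\mathcal R\subset\mathcal R$ for every real polynomial $\chi$.} Let $\mathcal O$ be the open set of spaces whose Wronskian is nonzero at the origin. Then $U\in\mathcal R$ means that $(p+\partial)^ne^{x\partial}U\in\mathcal O$ for all $n,x$. As $\mathcal R$ is compact, $e^{t\chi(\partial)}\mathcal R\subset\mathcal O$ for small $t$. These operators commute, so $e^{t\chi(\partial)}\mathcal R\subset\mathcal R$. Now iterate.

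\emph{Step 3: the spectrum of the core is real and simple.} Let $U\in\mathcal R$ and $V=U^\circ\neq0$. By Step 2, $\Wr(e^{\chi(\partial)}V)$ has no zeros for $m=0$. Let $\mathcal E'$ be the smallest invariant space containing $V$. Suppose $\partial$ has on $\mathcal E'$ an eigenvalue $\kappa$, of multiplicity $\nu$, with $\kappa\notin\R$ or $\nu>1$. Let $\ell(f)$ be the coefficient of $\partial_\kappa^{\nu-1}\rho(\kappa)$ in $f$. By minimality, $\ell$ is nonzero on $V$.

The operator $\Omega f=\ell(f)\rho(\kappa)$ on $\mathcal E'_{\mathbb C}$ is a polynomial in $\partial$, and $\Omega^2$ is $\Omega$ or $0$. For real $\kappa$ take $g=1+\zeta\Omega$ with $\zeta\in\R$. For nonreal $\kappa$ take $g=1+\zeta\Omega+\bar\zeta\bar\Omega$ with $\zeta\in\mathbb C\setminus\{-1\}$. In both cases $g$ has the form $e^{\chi(\partial)}$.

Put $n=m=0$. Let $\Pi_xf\in V_{\mathbb C}$ have the same derivatives of order less than $\dim V$ at $x$ as $f$. Set $a(x)=\ell(\Pi_x\rho(\kappa))$ and $b(x)=\ell(\Pi_x\rho(\bar\kappa))$. Then
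\[
\frac{\Wr(gV)}{\Wr(V)}=\det(\Pi_xg|_V)=1+\zeta a,\quad\text{respectively}\quad |1+\zeta a|^2-|\zeta b|^2 .
\]
This never vanishes and equals $1$ at $\zeta=0$, so it is positive. Trying $\zeta=-1/a$ shows that $a(x)\in\{0,1\}$. Hence $a$ is constant.

Let $W$ be the monic differential operator with kernel $V$. Variation of constants gives $a'(x)=(W\rho(\kappa))(x)\,\ell(v_x)$, where $v_x\in V$ has initial data $(0,\dots,0,1)$ at $x$. Both factors are analytic. The first is not identically zero because $V$ contains no invariant subspace. The second is not because the $v_x$ span $V$. This is a contradiction, so $V\subset\R^I$ for some $I$.

\emph{Step 4: signs.} The operators $e^{\chi(\partial)}$ scale the coordinates of $\R^I$ by arbitrary positive numbers. They form a connected group and can make any nonzero term of \eqref{BC} dominant. At $n=0$ this shows that $V$ is TNN. At $n=1$ it shows that $\prod_{\kappa\in J}(p+\kappa)$ has one sign for all $J$ with $\Delta_J\ne0$. Any two such $J$ are connected by single exchanges through such sets. So they all have the same number of elements below $-p$, and $V$ splits as stated.
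\end{proof}

For example, suppose $N_1=N_2$ and $C$, $D$ are both invertible for some $m$. Then $U_m$ is its own core and generates $\mathcal E$. Such a solution has poles whenever $\bK$ or $\bL$ has a nontrivial Jordan block or a nonreal eigenvalue.

\begin{prop}\label{unique}
Take two regular Cauchy matrix solutions of the second type, possibly with different $\bK,\bL$. If their potentials differ by a constant at some value of $m$, then their cores at this $m$ coincide.
\end{prop}

\begin{proof}
Let $W$ be the monic operator in $x$ whose kernel is the first core. Comparing kernels and subleading coefficients gives $\wt W(\partial+p)=(\partial+p+u-\wt u)W$. So the monic polynomial $w(\kappa)=e^{-\kappa x}We^{\kappa x}$ satisfies
\[
(\kappa+p)\wt w=w_x+(\kappa+p+u-\wt u)w .
\]
By \eqref{BC} and Proposition \ref{reg}, $w$ is a convex combination of the polynomials $\prod_{\kappa'\in J}(\kappa-\kappa')$. Its coefficients are therefore bounded. The polynomial $w'$ of the second core has the same properties. The ratio $h=w/w'=\kappa^e(1+h_1\kappa^{-1}+\cdots)$ has bounded coefficients $h_j$ and satisfies
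\[
(\wt h-h)(\kappa+p)\wt w'/w'=h_x .
\]
Suppose $h_j$ is the first nonconstant coefficient. The two leading orders give $\wt h_j=h_j$ and $\wt h_{j+1}-h_{j+1}=\partial h_j$. Boundedness of $h_{j+1}$ forces $\partial h_j=0$, a contradiction. So $h$ is a rational function of $\kappa$ alone. A finite zero or pole of $h$ would put a plane wave in one of the cores. Hence $h=1$.
\end{proof}

\subsection{Chains of totally nonnegative subspaces}
Call a subspace \emph{signed TNN} if it becomes TNN after changing the signs of some coordinates. This class is closed under limits, rescaling of coordinates, deletion of a coordinate, intersection with a coordinate hyperplane, and adjoining a zero or a free coordinate. For the last three operations, the new nonzero minors are old minors up to column signs and a common factor. We also use three known results.
\begin{itemize}
\item (Gantmacher--Krein, see \cite[Theorem 1.1]{Karp}.) A $k$-dimensional space is TNN if and only if each of its nonzero vectors has at most $k-1$ sign changes.
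\item (Fekete, see \cite[Chapter 2]{Karlin}.) Suppose the first $j-1$ rows of a $j$-row matrix have positive maximal minors, and its $j\times j$ minors on consecutive columns are positive. Then all its $j\times j$ minors are positive.
\item (Ardila--Rinc\'on--Williams \cite[Section 7]{ARW}.) The finest partition of the coordinates along which a signed TNN space is a direct sum is noncrossing.
\end{itemize}
In a noncrossing partition with $c$ classes, at most $2c-2$ pairs of neighbours lie in different classes. This follows by induction, removing a class that is an interval.

From now on $I^\pm=I^\pm_1\cup\dots\cup I^\pm_\beta$ are finite sets, with blocks ordered as
\begin{equation}\label{blocks}
I_1^-<I_1^+<I_2^-<I_2^+<\dots<I_\beta^-<I_\beta^+ .
\end{equation}
The spaces $V^\pm\subset\R^{I^\pm}$ have dimensions $k^\pm\ge1$. We put $k=\max(k^-,k^+)$ and write
\[
k^\pm=c^\pm N+b^\pm,\qquad 1\le b^\pm\le N .
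\]
If $d>c^-+c^+$, then all $\mu_j$ vanish and \eqref{crit} holds. Otherwise $dN<2k$.

\begin{prop}\label{lower}
Let every block have at least $10k^3$ elements, and let no maximal minor of $V^\pm\subset\R^{I^\pm}$ vanish. Let $V^-=U_0,U_1,\dots,U_d=V^+$ be signed TNN subspaces of $\R^{I^-\cup I^+}$, of any dimensions, with $\dist(U_j,U_{j+1})\le N$. Then \eqref{crit} holds.
\end{prop}

\begin{proof}
We may assume $dN<2k$. We estimate the dimension of $\Sigma=U_0+\dots+U_d$ in two ways. Counting from either end of the chain,
\begin{equation}\label{up}
\dim\Sigma\le\min(k^-,k^+)+dN<3k .
\end{equation}
Let $P_j^-$ be the projection of $U_j$ to $\R^{I^-}$, and let $P_j^+=U_j\cap\R^{I^+}$. Then
\begin{equation}\label{down}
\dim\Sigma\ge\dim\sum\nolimits_jP_j^-+\dim\sum\nolimits_jP_j^+ .
\end{equation}
Put $A_j^-=U_0\cap\dots\cap U_j$ and $A_j^+=U_j\cap\dots\cap U_d$. We have $A_j^\pm\subset V^\pm\cap P_j^\pm$, with
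\[
\dim A_j^-\ge k^--jN,\qquad \dim A_j^+\ge k^+-(d-j)N .
\]
Hence $\dim A_j^-\ge\sum_{i\ge j}\mu_i$ and $\dim A^+_j\ge\sum_{i\le j}\mu_i$. For each sign we can therefore choose subspaces $L_j^\pm\subset A_j^\pm$ of dimension $\mu_j$ whose sum over $j$ is direct.

Consider an index $j$ with $\mu_j>0$. There are at most $k$ of these. The space $P_j^-\oplus P_j^+$ is the limit of $U_j$ when the coordinates in $I^-$ are scaled by a factor tending to infinity. So it is signed TNN, and its finest partition $\pi_j$ is noncrossing. Each class lies in $I^-$ or in $I^+$. Since $A_j^\pm\ne0$, fewer than $2k$ coordinates vanish identically on this space. By \eqref{up} there are fewer than $3k$ other classes. Thus $\pi_j$ separates fewer than $10k$ pairs of neighbours.

Together, these partitions cut each block into at most $10k^2$ intervals. So there are sets $J_t^\pm\subset I_t^\pm$ with $k^\pm$ elements, each lying in a single class of every $\pi_j$. Let $n_j^\pm$ be the number of classes of $\pi_j$ that meet $\bigcup_tJ_t^\pm$. The $2\beta$ sets $J_t^\pm$ alternate between $I^-$ and $I^+$, so consecutive ones lie in different classes. Therefore $2\beta-1\le2(n_j^-+n_j^+)-2$, that is,
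\begin{equation}\label{nc}
n_j^-+n_j^+\ge\beta+1 .
\end{equation}

Restriction to each $J_t^-$ is an isomorphism on $V^-$. This identifies the functions on $\bigcup_tJ_t^-$ with $V^-\otimes\R^\beta$, and $V^-$ with $V^-\otimes(1,\dots,1)$. The space $P_j^-$ is stable under multiplication by the indicator of any class of $\pi_j$. Its restriction thus contains $L_j^-\otimes C_j$, where $C_j\subset\R^\beta$ has dimension $n_j^-$ and contains $(1,\dots,1)$. The same holds for the plus sign. Since the $L_j^\pm$ are independent,
\[
\dim\sum\nolimits_jP_j^\pm\ge k^\pm+\sum_{j:\,\mu_j>0}\mu_j(n_j^\pm-1).
\]
Combining this with \eqref{up}, \eqref{down} and \eqref{nc} gives \eqref{crit}.
\end{proof}

To attain the bound we split part of a space into pieces supported on single blocks, without leaving the TNN spaces. The main tool, dividing by a positive vector and taking differences, is classical for Chebyshev systems \cite{Karlin}. A \emph{unit step} joins two TNN spaces of equal dimension at distance at most $1$.

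\begin{prop}\label{split}
Consider ordered sets $G_0<I_1<G_1<\dots<I_\beta<G_\beta$, where the gaps $G_t$ may be empty. Let $V\subset\R^{I_1\cup\dots\cup I_\beta}$ be TP of dimension $k'\le\min_t|I_t|$, and let $0\le\beta a\le k'$. There is a sum $B=\bigoplus B_t$ of $a$-dimensional TNN spaces $B_t\subset\R^{I_t}$ with the following property. For every sum $R=\bigoplus R_t$ of TNN spaces $R_t\subset\R^{G_t}$ with $\dim R\le k'-\beta a$, a chain of $(\beta-1)a+\dim R$ unit steps leads from $V$ to a space containing $B\oplus R$.
\end{prop}

\begin{proof}
For $\sigma=(\sigma_0,\dots,\sigma_\beta)$, let $\epsilon_\sigma$ multiply the block $I_t$ by $(-1)^{\sigma_0+\dots+\sigma_{t-1}}$. If $\dim R_t=\sigma_t$ and $\epsilon_\sigma H$ is TNN, then $H\oplus R$ is TNN by the Laplace expansion.

A nonzero TNN space has a TNN hyperplane, obtained by setting its last nonvanishing coordinate to zero. So we can build $R$ one dimension at a time through sums $R^{(j)}$ of the same kind. Let $\sigma^{(j)}$, $0\le j\le\dim R$, be their dimension vectors. It suffices to find $(\beta-1)a$ unit steps from $V$ to a space $H_0$, and spaces
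\begin{equation}\label{flag}
H_0\supset H_1\supset\dots\supset H_{\dim R}\supset B,\qquad \dim H_j=k'-j,\qquad \epsilon_{\sigma^{(j)}}H_j\ \text{TNN},
\end{equation}
all supported on $\bigcup I_t$. The spaces $H_j\oplus R^{(j)}$ then complete the chain. We use induction on $a$.

For $a=0$ take $B=0$. With $\sigma=\sigma^{(j)}$, let $H_j$ consist of the vectors of $V$ that vanish at the first $\sigma_0$ points of $I_1$ and at the last $\sigma_t$ points of each $I_t$. These $j$ points are distinct. Up to a common factor, the nonzero minors of $\epsilon_\sigma H_j$ are the minors of $V$ containing these points. This proves \eqref{flag}.

Let $a\ge1$. Write a basis matrix of $V$ by columns as $(y_1,\dots,y_s)$, and append the column $\sum_{i=0}^{k'-1}(-\varepsilon)^iy_{s-i}$. For small $\varepsilon>0$ the enlarged space is TP. The vectors vanishing in the new column form a TP hyperplane of $V$. Repeating this, we get a basis $f_1,\dots,f_{k'}$ of $V$ whose initial segments all have positive maximal minors. Define
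\[
(\nabla f)(i)=\frac{f(i+1)}{f_1(i+1)}-\frac{f(i)}{f_1(i)},
\]
where $i+1$ is the successor of $i$ in $\bigcup I_t$. The consecutive minors of $\nabla f_2,\dots,\nabla f_j$ are positive multiples of consecutive minors of $f_1,\dots,f_j$. By Fekete's lemma $\nabla V$ is TP, of dimension $k'-1$. A vector $f$ has at most one more sign change than $\nabla f$. By the Gantmacher--Krein theorem, the preimage under $\nabla$ of a TNN space is TNN.

Exactly $\beta-1$ coordinates of $\nabla f$ involve two different blocks. Call them links. The other coordinates form $\beta$ blocks of sizes $|I_t|-1$. For $0\le j\le\beta-1$, take the vectors of $\nabla V$ vanishing at the first $j$ links, and add the unit vectors of these links. The resulting space $V_j$ is TNN, since its nonzero minors are minors of $\nabla V$. The spaces $\nabla^{-1}V_j$ give $\beta-1$ unit steps starting at $V$.

Let $\epsilon$ multiply the $t$-th new block by $(-1)^t$. Then $V_{\beta-1}=\epsilon V'\oplus\R^{\rm links}$, where $V'$ is TP of dimension $k'-\beta$ on the new blocks. For a space $H$ on the new blocks put
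\[
\Lambda H=\nabla^{-1}(\epsilon H\oplus\R^{\rm links}).
\]
The map $\Lambda$ raises dimensions by $\beta$ and preserves inclusions, distances and total nonnegativity. The condition $f\in\Lambda H$ involves only differences inside blocks. Hence $\Lambda$ commutes with sign changes of whole blocks. For the same reason it takes a sum of $(a-1)$-dimensional TNN spaces on the new blocks to a sum of $a$-dimensional TNN spaces on the $I_t$.

Apply the induction hypothesis to $V'$ and $a-1$, and then apply $\Lambda$. Since $\Lambda V'=\nabla^{-1}V_{\beta-1}$, this supplies $B$, the remaining $(\beta-1)(a-1)$ unit steps, and \eqref{flag}.
\end{proof}

Adjoin $k$ further points to the right of \eqref{blocks}, and let $\mathcal P_j$ be the coordinate space of the last $j$ of them.

\begin{prop}\label{upper}
Let $V^\pm$ be TP, let every block have at least $k$ elements, and let \eqref{crit} hold. Then there are $k$-dimensional TNN spaces $U_0=V^-\oplus\mathcal P_{k-k^-},\,U_1,\dots,U_d=V^+\oplus\mathcal P_{k-k^+}$ with $\dist(U_j,U_{j+1})\le N$.
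\end{prop}

\begin{proof}
Take nonnegative integers $a^-,a^+,e$ with
\begin{equation}\label{room}
e+\beta(a^-+a^+)\le\min(k^-,k^+).
\end{equation}
Let $B^\pm$ be given by Proposition \ref{split} for $V^\pm$ and $a^\pm$. The blocks of each space, and the extra points, lie in the gaps of the other space. We carry the summand $\mathcal P_{k-k^\pm}$ along unchanged and take $\dim R=k^\pm-e-\beta a^\pm$. Then $k^\pm-e-a^\pm$ unit steps lead from $V^\pm\oplus\mathcal P_{k-k^\pm}$ to a space containing
\[
B^-\oplus B^+\oplus\mathcal P_{k-e-\beta(a^-+a^+)} .
\]
This common subspace has dimension $k-e$. Reversing the second chain, we obtain $k^--e-a^-$ unit steps, a jump of distance at most $e$, and $k^+-e-a^+$ unit steps. It remains to group these into steps of distance at most $N$.

The construction is symmetric in the two signs, so assume $b^-\le b^+$. Put $\omega=c^-+c^++1-d$. By \eqref{crit} we have $dN\ge k$, and $\mu_j>0$ exactly for $d-c^+\le j\le c^-$.

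If $\omega\le0$, take $a^\pm=0$ and $e=b^-$. The jump and the next $b^+-b^-$ unit steps form one step. They are preceded by $c^-N$ and followed by $c^+N$ unit steps. This gives $c^-+c^++1\le d$ steps, and we repeat the last space if necessary.

If $\omega=1$, then $\sum\mu_j=b^-$. Take $a^-=b^-$, $a^+=0$ and $e=b^+$, so that \eqref{room} is equivalent to \eqref{crit}. The first part together with the jump has length $c^-N$, and the rest has length $c^+N$. This gives $c^-+c^+=d$ steps.

If $\omega\ge2$, then $\sum\mu_j=b^-+b^++(\omega-2)N$. Take $a^-=b^-$, $a^+=b^++(\omega-2)N$ and $e=N$. Again \eqref{room} is equivalent to \eqref{crit}. The three parts take $c^--1$, $1$ and $c^+-\omega+1$ steps, and these add up to $d$.
\end{proof}

\section{Solutions}\label{sec-3}
Let $I^\pm$ be sets of real numbers larger than $-p$ and $-q$, arranged as in \eqref{blocks}, and let $V^\pm\subset\R^{I^\pm}$ be TP. The functions
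\[
u^\pm=\partial\ln\Wr(V^\pm)
\]
are regular resonant solitons of the source-free equation. We say that a solution of \eqref{II} \emph{joins $u^-$ to $u^+$ in $d$ steps} if $u-u^-$ is constant for $m\le0$ and $u-u^+$ is constant for $m\ge d$.

\begin{prop}[Main result]\label{main}
Let every block $I_t^\pm$ have at least $13k^3$ elements. A regular Cauchy matrix solution of \eqref{II} with $N$ sources that joins $u^-$ to $u^+$ in $d$ steps exists, for some $\bK$ and $\bL$, if and only if \eqref{crit} holds. In that case $\bK$ and $\bL$ can be taken diagonal, with $\Phi=0$ for $m<0$ and for $m\ge d$.
\end{prop}

\begin{proof}
Assume \eqref{crit}. Choose the $k$ extra points in $\R$, and take diagonal $\bK,\bL$ with $N_1=k$ such that the spectrum of $A$ consists of $I^-$, $I^+$ and these points. Passing from $V^\pm\oplus\mathcal P_{k-k^\pm}$ to its core multiplies the coordinates of $V^\pm$ by numbers of one sign. Divide the coordinates by these numbers first, which keeps $V^\pm$ TP, and then apply Proposition \ref{upper}. Extend the chain constantly to $m\le0$ and $m\ge d$. Proposition \ref{construct}(ii) gives a solution joining $u^-$ to $u^+$. It is regular by \eqref{wr} and \eqref{BC}, since every $\rho(\kappa)$ is positive.

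Conversely, let $(U_m)$ belong to such a solution, with arbitrary $\bK,\bL$. We may assume $dN<2k$. By Proposition \ref{reg}, every core $U_m^\circ$ is signed TNN. The spaces $V^\pm$ contain no single plane wave, so they are their own cores. Proposition \ref{unique} gives $U_0^\circ=V^-$ and $U_d^\circ=V^+$.

We now remove all spectral data outside $I=I^-\cup I^+$. Let $h$ be the monic polynomial with roots only in $I$ that has the multiplicities of $h_{U_0}$ on $I^-$ and those of $h_{U_d}$ on $I^+$. Put
\[
U_m^\flat=h(\partial)U_m\cap\R^I .
\]
Then $\dist(U^\flat_m,U^\flat_{m+1})\le N$. A vector $\sum f_\kappa\rho(\kappa)\in\R^I$ lies in $U_m^\flat$ exactly when it equals $h(\partial)g$ for some $g\in\mathcal F$ with $h_{U_m}(\partial)g=\sum e_\kappa\rho(\kappa)\in U_m^\circ$. The two equations for $g$ separate by $\kappa$, and their solvability conditions are as follows.
\begin{itemize}
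\item If $h$ and $h_{U_m}$ have equal multiplicity at $\kappa$, then $e_\kappa$ is a fixed nonzero multiple of $f_\kappa$.
\item If $h$ has the smaller multiplicity, then $e_\kappa=0$ and $f_\kappa$ is free.
\item If $h$ has the larger multiplicity, then $f_\kappa=0$ and $e_\kappa$ is free.
\end{itemize}
Here $f_\kappa=0$ for $\kappa\notin I$. So $U_m^\flat$ arises from $U_m^\circ$ by operations that preserve signed total nonnegativity.

By the choice of $h$, the space $U_0^\flat$ is the direct sum of a rescaled $V^-$ and a coordinate subspace of $\R^{I^+}$. Likewise $U_d^\flat$ is the direct sum of a rescaled $V^+$ and a coordinate subspace of $\R^{I^-}$. The first coordinate subspace meets $U_d^\flat$ in dimension at most $k$ and codimension at most $dN$. Its dimension is therefore less than $3k$, and the same holds for the second.

Delete the coordinates of these two subspaces from every $U_m^\flat$. Each block keeps at least $10k^3$ elements, and the resulting chain satisfies the hypotheses of Proposition \ref{lower}. Hence \eqref{crit} holds.
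\end{proof}

Let $d_{\min}$ be the least $d$ satisfying \eqref{crit}. If poles are allowed, one can simply exchange $N$ basis vectors at each step, which takes $\lceil k/N\rceil$ steps for every $\beta$.

\medskip\noindent
\textbf{Case 1.}~When the two spectra are separated, $\beta=1$, we have $d_{\min}=\lceil k/N\rceil$. Regularity then costs nothing.

\medskip\noindent
\textbf{Case 2.}~When $k^-=k^+=cN$ and $c\le d\le2c-1$, inequality \eqref{crit} reads $d\ge c+(\beta-1)(2c-1-d)$. Hence
\[
d_{\min}=2c-\lceil c/\beta\rceil .
\]
For one source and $k^\pm=12$, the values for $\beta=1,2,3$ are $12$, $18$ and $20$.

\medskip\noindent
\textbf{Case 3.}~When $\beta\ge\min(k^-,k^+)$, inequality \eqref{room} fails for both choices with $\omega\ge1$. Hence
\[
d_{\min}=\lceil k^-/N\rceil+\lceil k^+/N\rceil-1 .
\]

The first-type system has no such lower bound.

\begin{prop}
Let every block have at least $k$ elements, and let $x_0<x_1$. There is a smooth regular solution of \eqref{I} with one source such that $u-u^-$ is constant for $x\le x_0$ and $u-u^+$ is constant for $x\ge x_1$.
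\end{prop}

\begin{proof}
Take the chain from the first part of the previous proof, with $N=1$ and $d=k^-+k^+-1$. Its members have basis matrices $Y_j$, relative to the plane waves, with nonnegative maximal minors and with $Y_{j+1}-Y_j=F_jG_j$ of rank at most one. The minors of $Y_j+\theta F_jG_j$ are affine in $\theta$. For $0\le\theta\le1$ they are therefore nonnegative and not all zero.

Let $\theta_j(x)$ rise smoothly from $0$ to $1$ on successive disjoint closed subintervals of $(x_0,x_1)$, and put $Y=Y_0+\sum_j\theta_jF_jG_j$. Then $Y_x=FG$, where $F=\sum_j\theta_j'F_j$ and $G$ is any smooth row equal to $G_j$ on the $j$-th subinterval. Proposition \ref{construct}(i) gives the solution, and it is regular by \eqref{wr} and \eqref{BC}.
\end{proof}

\section{Conclusion}\label{sec-4}
The diagonal solutions of \cite{TS} vary the phases of non-resonant line solitons. With an arbitrary path $Y$ in place of the commuting function, both extended systems have regular solutions that replace one resonant soliton by another. For the second type, the shortest transition is given exactly by \eqref{crit}. It depends only on the two orders, the number of sources and the number of alternations of the spectra.

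The lower bound has two limitations. It concerns the Cauchy matrix solutions of Proposition \ref{construct}, and we make no claim about other solutions of \eqref{II}. It also assumes blocks of at least $13k^3$ points, a size we have not tried to optimize, while the construction needs only $k$. The exact transition length for short blocks, and for spectra with common points, remains open.

\begin{thebibliography}{99}\small
\bibitem{Mel} V.K. Mel'nikov, Creation and annihilation of solitons in the system described by the Korteweg--de Vries equation with a self-consistent source, Inverse Problems 6 (1990) 809.
\bibitem{HW} X.B. Hu, H.Y. Wang, Construction of dKP and BKP equations with self-consistent sources, Inverse Problems 22 (2006) 1903.
\bibitem{DL} A. Doliwa, R. Lin, Discrete KP equation with self-consistent sources, Phys. Lett. A 378 (2014) 1925; arXiv:1310.4636.
\bibitem{CDM} O. Chvartatskyi, A. Dimakis, F. M\"uller-Hoissen, Self-consistent sources for integrable equations via deformations of binary Darboux transformations, Lett. Math. Phys. 106 (2016) 1139; arXiv:1510.05166.
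\bibitem{TS} H.J. Tian, A. Silem, Cauchy matrix approach to novel extended semidiscrete KP-type systems, Teoret. Mat. Fiz. 221 (2024) 385--396.
\bibitem{NAH} F.W. Nijhoff, J. Atkinson, J. Hietarinta, Soliton solutions for ABS lattice equations: I. Cauchy matrix approach, J. Phys. A 42 (2009) 404005.
\bibitem{ZZ} D.J. Zhang, S.L. Zhao, Solutions to ABS lattice equations via generalized Cauchy matrix approach, Stud. Appl. Math. 131 (2013) 72.
\bibitem{KW} Y. Kodama, L. Williams, The Deodhar decomposition of the Grassmannian and the regularity of KP solitons, Adv. Math. 244 (2013) 979; arXiv:1204.6446.
\bibitem{NHPR} R. Navarro Betancourt, M.A. Hahn, V. Posch, V. Reda, Combinatorial geometry of the 2D Toda lattice and Davey Stewartson equation, arXiv:2607.20109.
\bibitem{CLM} S. Chakravarty, T. Lewkow, K. Maruno, On the construction of the KP line-solitons and their interactions, arXiv:0911.2290.
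\bibitem{Karp} S.N. Karp, Sign variation, the Grassmannian, and total positivity, J. Combin. Theory Ser. A 145 (2017) 308; arXiv:1503.05622.
\bibitem{Karlin} S. Karlin, Total Positivity, Vol. I, Stanford University Press, 1968.
\bibitem{ARW} F. Ardila, F. Rinc\'on, L. Williams, Positroids and non-crossing partitions, Trans. Amer. Math. Soc. 368 (2016) 337; arXiv:1308.2698.
\end{thebibliography}

\end{document}
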